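\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\sD}{\mathscr D}
\newcommand{\sL}{\mathscr L}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The spectral flow formula for the homological index]
{A short proof of the spectral flow formula\\ for the homological index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_2$ be a selfadjoint operator, let $A$ be a bounded selfadjoint
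perturbation satisfying smoothness and relative summability conditions, and let
$h$ be a smooth real function which is constant near $\pm\infty$. Carey, Grosse
and Kaad expressed the homological index of $\partial_t+D_2+h(t)A$ by an integral
of spectral flow type, without any Fredholm hypothesis.

We give a short, self-contained proof of their theorem. The index is written as
the integral of a density, obtained by evaluating resolvents at a single point of
the line. This density is continuous under pointwise convergence of $h$, so the
adiabatic limit reduces to a change of variables and dominated convergence. The
proof needs no series expansion, approximation of $A$, heat kernel or analytic
continuation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

For a path $B(t)$ of selfadjoint operators with compact resolvent and invertible
limits, the index of $\partial_t+B(t)$ is the spectral flow of the path
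\cite{APS,RS}. In the presence of essential spectrum neither number need be
defined. Carey, Grosse and Kaad \cite{CGK} showed that a trace identity
underlying this equality nevertheless survives. One side of their
\emph{integral trace formula} is the homological index of \cite{CK}, up to
normalisation. The other is an integral which computes spectral flow when the
resolvents are compact and the endpoints are unitarily equivalent. The purpose of
this note is to derive the formula from the resolvent identity, the Fourier
transform and basic properties of the trace class.

\subsection{The idea of the proof}

Write $I(h)$ for the trace to be computed. We construct a translation covariant
density for it, that is, a functional $\Phi$ on smooth functions with
\[
I(h)=2\int_\rr h'(x)\,\Phi\big(h(x+\cdot)\big)\,dx .
\]
A commutator identity shows that $I(h)$ is unchanged when $h(t)$ is replaced by
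$h(\ep t)$. After this replacement, a change of variables gives
\[
I(h)=2\int_\rr h'(y)\,\Phi\big(h(y+\ep\,\cdot)\big)\,dy .
\]
As $\ep\searrow0$ the function $h(y+\ep\,\cdot)$ tends to the constant $h(y)$.
The convergence is not uniform, and the resolvents are only known to converge
strongly. The main observation is that this suffices, because $\Phi$ is built from
\emph{fixed} trace class operators multiplied by strongly convergent ones. Hence
$I(h)=2\int_{h(-\infty)}^{h(\infty)}\Phi(c)\,dc$, and the value of $\Phi$ on
constants is found by Fourier transform.

\subsection{Relation to earlier work}

The resolvent formula with exponent $m=1$ is due to Callias \cite{Cal} for
matrices, to Pushnitski \cite{Pu} for trace class perturbations, and to Gesztesy,
Latushkin, Makarov, Sukochev and Tomilov \cite{GLMST} for relatively trace class
perturbations. We know of three approaches under weaker summability conditions.

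The original proof \cite{CGK} quotes an existence theorem and an invariance
theorem for the homological index. It then computes the adiabatic limit, for large
values of the resolvent parameter, term by term in a power series expansion, and
ends with an analytic continuation. Carey, Levitina, Potapov and Sukochev
\cite{CLPS} take the formula of \cite{Pu,GLMST} as known, apply it to spectral
truncations of the perturbation, and remove the truncation using Schatten norm
estimates and double operator integrals; see also \cite{CL}. F\"urst and Kevo
\cite{FK}, building on \cite{Fu}, prove a heat semigroup version independently of
\cite{Pu}. They use estimates on Hilbert scales, an approximation scheme and a
construction of integral kernels. The papers \cite{CLPS,FK} treat more general
paths than we do, and \cite{FK} allows unbounded perturbations.

The plan of rescaling $h$ and passing to the limit is taken from \cite{CGK}, which
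adapts it from \cite{BCPRSW}. The invariance principle behind
Proposition~\ref{p:inv} is due to Gesztesy and Simon \cite{GS} and, for higher
powers of the resolvent, to Carey and Kaad \cite{CK}. We prove the case we need by
the familiar method of exhibiting a derivative as a sum of commutators. Computing
a trace from the diagonal of a kernel, as in \cite{Cal}, and freezing coefficients
are also classical ideas. Our contribution is the factorisation of the density in
Proposition~\ref{p:den}. It yields the existence of the index, the trace class
property needed for invariance, and the adiabatic limit, all at once. No result
from the papers just mentioned is used below.

\subsection{The setting and main result}\label{s:set}

Let $D_2$ be a selfadjoint operator on a separable Hilbert space $H_2$. Put
$\Delta_2:=D_2^2$ and $H_2^\infty:=\bigcap_k\sD(D_2^k)$, and let
$\delta:=[\,|D_2|,\cdot\,]$. The Schatten ideals are denoted by $\sL^q$. We fix a
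bounded selfadjoint operator $A$ on $H_2$ subject to the hypotheses of \cite{CGK}:

\begin{assu}\label{a:main}\leavevmode
\begin{enumerate}
\item $A$ preserves $H_2^\infty$, and each $\delta^k(A)$, $k\in\nn_0$, has a
bounded extension from $H_2^\infty$ to $H_2$.
\item For some $p_0>0$, the operator $(1+\Delta_2)^{-r/2}A(1+\Delta_2)^{-s/2}$
lies in $\sL^q(H_2)$ whenever $r,s\geq0$, $r+s>0$, $1\le q<\infty$ and
$q>p_0/(r+s)$.
\end{enumerate}
\end{assu}

Let $h:\rr\to\rr$ be smooth, equal to a constant $h_+$ near $+\infty$ and to a
constant $h_-$ near $-\infty$, and put $A_\pm:=h_\pm A$. On $H:=L^2(\rr,H_2)$
write $\partial=d/dt$, let $N$ be the closure of $\partial+D_2$, and set
\[
D_+:=N+hA,\qquad D_-:=D_+^*=N^*+hA .
\]

\begin{thm}\label{t:main}
Let $\la>0$ and let $m\in\nn$ satisfy $m>(p_0-1)/2$. Then
\[
\begin{split}
&\Tr\big((\la+D_-D_+)^{-m}-(\la+D_+D_-)^{-m}\big)\\
&\quad=C_{m+1/2}\int_0^1\Tr\Big(A_+\big(\la+(D_2+rA_+)^2\big)^{-m-1/2}\\
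&\hspace{11em}-A_-\big(\la+(D_2+rA_-)^2\big)^{-m-1/2}\Big)\,dr ,
\end{split}
\]
where $C_{m+1/2}:=\frac m\pi\int_\rr(1+\eta^2)^{-m-1}\,d\eta$. The operators under
both traces are of trace class, and the integrand is continuous.
\end{thm}

\begin{remark}
The main theorem of \cite{CGK} is the case $m>p_0/2$. The range $m>(p_0-1)/2$ is
the one in which that paper shows the homological index, which is $\la^m$ times
the left hand side, to exist. Covering it costs nothing here.
\end{remark}

\section{Preliminaries}

From now on $\la$ and $m$ are fixed as in Theorem~\ref{t:main}. Sums over
$j+k=m+1$ run over $j,k\geq1$, so they have $m$ terms. We use two standard facts
about bounded operators.
\begin{enumerate}
\item[(T1)] If $Y_n\to Y$ and $Z_n\to Z$ strongly and $K$ is of trace class, then
$Y_nKZ_n^*\to YKZ^*$ in trace norm. (This is clear for $K$ of rank one, and
follows in general by uniform boundedness and density.)
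\item[(T2)] If $YZ$ and $ZY$ are both of trace class, then $\Tr(YZ)=\Tr(ZY)$
\cite[Corollary 3.8]{Sim}. Passing to a direct sum, we may allow $Y$ and $Z$ to
act between two different Hilbert spaces.
\end{enumerate}

The Fourier transform in $t$ and the spectral theorem for $D_2$ turn $N$ into
multiplication by $i\xi+\mu$, with $\xi$ and $\mu$ real. Thus $N$ is normal,
$N^*=-\partial+D_2$, and
\[
W^k:=\sD(|N|^k)=\sD(\partial^k)\cap\sD(D_2^k),\qquad k\in\nn_0,
\]
with graph norm equivalent to $\|u\|+\|\partial^ku\|+\|D_2^ku\|$.

A \emph{profile} is a smooth function $g:\rr\to\rr$ which is bounded together with
each of its derivatives. A set of profiles is \emph{bounded} if, for each
$k\in\nn_0$, the norms $\|g^{(k)}\|_\infty$ are bounded on it. For profiles we
write $g_n\to g$ if $\{g_n\}$ is a bounded set and $g_n(t)\to g(t)$ for every $t$.
Continuity in $g$ always refers to such sequences. Put $D_+(g):=N+gA$ and
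$D_-(g):=N^*+gA$, and
\[
R(g):=\big(\la+D_-(g)D_+(g)\big)^{-1},\qquad
S(g):=\big(\la+D_+(g)D_-(g)\big)^{-1}.
\]
The operator
\[
Q(g):=\begin{pmatrix}0&D_-(g)\\ D_+(g)&0\end{pmatrix}
\]
is selfadjoint on $W^1\oplus W^1$, and $(\la+Q(g)^2)^{-1}=R(g)\oplus S(g)$. Since
$Q(g)$ commutes with this resolvent, we have, omitting $g$,
\begin{equation}\label{e:twine}
D_+R=SD_+\quad\text{and}\quad RD_-=D_-S\qquad\text{on }W^1 .
\end{equation}
For $c\in\rr$ we write $B_c:=D_2+cA$, and we also regard $c$ as a constant
profile.

\begin{lemma}\label{l:reg}
Let $k\in\nn_0$.
\begin{enumerate}
\item The operators $gA:W^k\to W^k$ and $R(g),S(g):W^k\to W^{k+2}$ are bounded,
uniformly for $g$ in a bounded set of profiles.
\item If $g_n\to g$, then $R(g_n)\to R(g)$ and $S(g_n)\to S(g)$ strongly on $H$.
\item The operator $(1+\Delta_2)^{k/2}(\la+B_c^2)^{-k/2}$ is bounded on $H_2$ for
each $c\in\rr$.
\end{enumerate}
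\end{lemma}

\begin{proof}
On the core $H_2^\infty$ we have
$|D_2|^kA=\sum_{i=0}^k\binom ki\delta^i(A)|D_2|^{k-i}$, so $A$ is bounded on
$\sD(D_2^k)$. As $A$ commutes with $\partial$ and $g$ commutes with $D_2$, the
Leibniz rule gives the assertion about $gA$.

Let $z=\pm i\sqrt\la$ and $G(g):=(Q(g)-z)^{-1}$. Then $\|G(g)\|\leq\la^{-1/2}$ and
\[
G(g)=G(0)-G(0)\big(Q(g)-Q(0)\big)G(g).
\]
Since $|Q(0)|=|N|\oplus|N|$, the operator $G(0)$ is bounded from $W^k\oplus W^k$
to $W^{k+1}\oplus W^{k+1}$. Hence, if $G(g)$ is bounded on $W^k\oplus W^k$, then
it is bounded from this space to $W^{k+1}\oplus W^{k+1}$, and in particular on the
latter space. By induction this holds for all $k$, with bounds which are uniform
on bounded sets of profiles. Now (1) follows, because $R(g)\oplus S(g)$ is the
product of the operators $G(g)$ for the two values of $z$.

If $g_n\to g$, then $(g-g_n)A\to0$ strongly by dominated convergence. Therefore
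$G(g_n)-G(g)=G(g_n)(Q(g)-Q(g_n))G(g)\to0$ strongly, which proves (2).

The same induction, with $B_c$ and $D_2$ in place of $Q(g)$ and $Q(0)$, shows that
$(B_c-z)^{-k}$ is bounded from $H_2$ to $\sD(D_2^k)$. This gives (3), since
$(\la+B_c^2)^{-k/2}$ is $(B_c-z)^{-k}$ times a unitary.
\end{proof}

Elements of $W^1$ are continuous $H_2$-valued functions, and evaluation at $t=0$
is bounded from $W^1$ to $H_2$. For $j\geq1$ we may thus define bounded operators
$K_j(g),L_j(g):H\to H_2$ by
\[
K_j(g)u:=\big(R(g)^ju\big)(0),\qquad L_j(g)u:=\big(S(g)^ju\big)(0).
\]
The next lemma is the only explicit computation that we need. Put
\[
\kappa_n:=\frac1{2\pi}\int_\rr(1+\eta^2)^{-n}\,d\eta,\qquad\text{so that}\qquad
C_{m+1/2}=2m\,\kappa_{m+1}.
\]

\begin{lemma}\label{l:fou}
For $c\in\rr$ and $j,k\geq1$ we have $K_j(c)=L_j(c)$ and
\[
K_k(c)K_j(c)^*=\kappa_{j+k}\,(\la+B_c^2)^{1/2-j-k}.
\]
\end{lemma}

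\begin{proof}
Since $D_\pm(c)=\pm\partial+B_c$, both $R(c)$ and $S(c)$ are the Fourier
multiplier $(\la+\xi^2+B_c^2)^{-1}$. Therefore
\[
K_j(c)u=L_j(c)u=\frac1{\sqrt{2\pi}}\int_\rr(\la+\xi^2+B_c^2)^{-j}\,\hat u(\xi)\,d\xi ,
\]
and $K_j(c)^*v$ has Fourier transform $(2\pi)^{-1/2}(\la+\xi^2+B_c^2)^{-j}v$. It
follows that
\[
K_k(c)K_j(c)^*=\frac1{2\pi}\int_\rr(\la+\xi^2+B_c^2)^{-j-k}\,d\xi .
\]
Now use the spectral theorem and the identity
$\frac1{2\pi}\int_\rr(a+\xi^2)^{-n}d\xi=\kappa_na^{1/2-n}$ for $a>0$.
\end{proof}

\section{A density for the homological index}

\emph{In this section we show that the homological index exists and is the
integral of a density depending continuously on the profile.} The density is
defined by
\[
T(g):=\sum_{j+k=m+1}K_j(g)^*A\,L_k(g):H\to H,\qquad \Phi(g):=\Tr\,T(g).
\]

\begin{prop}\label{p:den}
Each summand of $T(g)$ is of trace class. With respect to the trace norm, the map
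$g\mapsto T(g)$ is continuous and is bounded on bounded sets of profiles.
\end{prop}

\begin{proof}
Fix $j,k\geq1$ with $j+k=m+1$. Lemma~\ref{l:fou} gives
$K_j(0)K_j(0)^*=\kappa_{2j}(\la+\Delta_2)^{1/2-2j}$. By polar decomposition,
\[
K_j(0)=(\la+\Delta_2)^{1/4-j}\,U_j
\]
for a bounded operator $U_j:H\to H_2$. Hence
\[
K_j(0)^*AK_k(0)=U_j^*\,(\la+\Delta_2)^{1/4-j}A(\la+\Delta_2)^{1/4-k}\,U_k .
\]
This is of trace class by Assumption~\ref{a:main}(2) with $r=2j-\frac12$,
$s=2k-\frac12$ and $q=1$, since $r+s=2m+1>p_0$.

By Lemma~\ref{l:reg}(1), the operators
\[
Y(g):=\big(R(0)^{-j}R(g)^j\big)^*,\qquad Z(g):=\big(R(0)^{-k}S(g)^k\big)^*
\]
are bounded on $H$, uniformly on bounded sets of profiles. We have
$K_j(g)=K_j(0)Y(g)^*$ and $L_k(g)=K_k(0)Z(g)^*$, and so
\begin{equation}\label{e:fac}
K_j(g)^*A\,L_k(g)=Y(g)\,\big(K_j(0)^*AK_k(0)\big)\,Z(g)^* .
\end{equation}
This proves the trace class property and the bound.

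Suppose that $g_n\to g$. For $u$ in the dense subspace $W^{2j}$,
Lemma~\ref{l:reg}(2) gives
\[
Y(g_n)u=R(g_n)^jR(0)^{-j}u\longrightarrow R(g)^jR(0)^{-j}u=Y(g)u .
\]
By the uniform bound, $Y(g_n)\to Y(g)$ strongly. Likewise $Z(g_n)\to Z(g)$
strongly. Continuity now follows from \eqref{e:fac} and (T1).
\end{proof}

For a profile $g$ and a real function $f\in C_c(\rr)$ we put
\[
X(g,f):=\sum_{j+k=m+1}R(g)^j\,fA\,S(g)^k .
\]

\begin{prop}\label{p:loc}
The operator $X(g,f)$ is of trace class, depends continuously on $g$ in trace
norm, and satisfies
\[
\Tr X(g,f)=\int_\rr f(x)\,\Phi\big(g(x+\cdot)\big)\,dx .
\]
\end{prop}

\begin{proof}
Let $(\tau_xu)(t):=u(x+t)$ and $g_x:=g(x+\cdot)$. Since
$\tau_xR(g)=R(g_x)\tau_x$, we have $(R(g)^ju)(x)=K_j(g_x)\tau_xu$, and similarly
$(S(g)^kv)(x)=L_k(g_x)\tau_xv$. For $u,v\in H$ we obtain
\[
\begin{split}
\langle u,X(g,f)v\rangle
&=\sum_{j+k=m+1}\int_\rr f(x)\,\big\langle(R(g)^ju)(x),A(S(g)^kv)(x)\big\rangle\,dx\\
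&=\int_\rr f(x)\,\big\langle u,\tau_x^*\,T(g_x)\,\tau_xv\big\rangle\,dx .
\end{split}
\]
By Proposition~\ref{p:den} and (T1), the map $x\mapsto\tau_x^*T(g_x)\tau_x$ is
continuous in trace norm. Thus
\[
X(g,f)=\int_\rr f(x)\,\tau_x^*\,T(g_x)\,\tau_x\,dx
\]
as an integral in $\sL^1(H)$, and we may take its trace. The translates of a
bounded set of profiles form a bounded set, so continuity in $g$ follows from
Proposition~\ref{p:den} by dominated convergence.
\end{proof}

Let now $g$ be a profile with $g'$ compactly supported. As $N$ is normal, on $W^2$
we have
\[
D_+(g)D_-(g)-D_-(g)D_+(g)=[N-N^*,gA]=2[\partial,gA]=2g'A .
\]
The range of $S(g)$ lies in $W^2$, so $R(g)-S(g)=2R(g)\,g'A\,S(g)$. Telescoping
gives $R(g)^m-S(g)^m=2X(g,g')$. This operator is therefore of trace class, and
\begin{equation}\label{e:ind}
I(g):=\Tr\big(R(g)^m-S(g)^m\big)=2\int_\rr g'(x)\,\Phi\big(g(x+\cdot)\big)\,dx .
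\end{equation}

\section{Invariance of the homological index}

\emph{We next show that $I(g)$ depends only on the two limits of $g$.}

\begin{prop}\label{p:inv}
Let $g$ be a profile with $g'$ compactly supported, and let
$f\in C_c^\infty(\rr)$ be real. Then $I(g+f)=I(g)$.
\end{prop}

\begin{proof}
Put $V:=fA$. For $r\in[0,1]$ let $D_\pm$, $R$, $S$ be the operators attached to
the profile $g+rf$, and let $X:=X(g+rf,f)$. Replacing $r$ by $r+s$ adds
$s(VD_++D_-V)+s^2V^2$ to $D_-D_+$ on $W^2$. By the resolvent identity and
Lemma~\ref{l:reg}(1), $R$ is therefore differentiable in operator norm, with
derivative $-R(VD_++D_-V)R$. The same holds for $S$ with $D_+$ and $D_-$
interchanged. Using \eqref{e:twine} and $X^*=\sum_{j+k=m+1}S^jVR^k$, we find on
$W^1$ that
\[
\begin{split}
\frac{d}{dr}R^m&=-\sum_{j+k=m+1}R^j(VD_++D_-V)R^k=-XD_+-D_-X^*,\\
\frac{d}{dr}S^m&=-\sum_{j+k=m+1}S^j(VD_-+D_+V)S^k=-X^*D_--D_+X .
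\end{split}
\]
Subtracting,
\begin{equation}\label{e:com}
\frac{d}{dr}(R^m-S^m)=[N,X]-[N^*,X^*]+\big[(g+rf)A,\,X-X^*\big]
\quad\text{on }W^1 .
\end{equation}

Since $N$ is unbounded, we compress before taking traces. Let $P_n$ be the
spectral projection of $|N|$ for $[0,n]$. It commutes with $N$ and $N^*$, and
$NP_n$ is bounded. Hence
\[
P_n[N,X]P_n=[NP_n,P_nXP_n]
\]
is the commutator of a bounded operator with a trace class operator, and has trace
zero. The same applies to $P_n[N^*,X^*]P_n$. By Proposition~\ref{p:loc}, all three
terms on the right of \eqref{e:com}, compressed by $P_n$, are continuous in $r$ in
trace norm. Integrating over $r$ and taking the trace, we get
\[
\Tr\Big(P_n\,(R^m-S^m)\Big|_{r=0}^{r=1}\,P_n\Big)
=\Tr\Big(P_n\int_0^1\big[(g+rf)A,\,X-X^*\big]\,dr\;P_n\Big).
\]
On both sides $P_n$ compresses a fixed trace class operator. Letting $n\to\infty$
and using (T1), we conclude that
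\[
I(g+f)-I(g)=\int_0^1\Tr\big[(g+rf)A,\,X-X^*\big]\,dr=0 .\qedhere
\]
\end{proof}

\section{The integral trace formula}

\emph{It remains to evaluate $\Phi$ on constant profiles and to take the adiabatic
limit in \eqref{e:ind}.}

\begin{lemma}\label{l:con}
For each $c\in\rr$ the operator $A(\la+B_c^2)^{-m-1/2}$ is of trace class, and
\[
2\,\Phi(c)=C_{m+1/2}\,\Tr\big(A(\la+B_c^2)^{-m-1/2}\big).
\]
In particular, this trace is continuous in $c$.
\end{lemma}

\begin{proof}
The operator $A(1+\Delta_2)^{-m-1/2}$ is of trace class by
Assumption~\ref{a:main}(2), so the first claim follows from Lemma~\ref{l:reg}(3)
with $k=2m+1$. Let $j+k=m+1$. The product of $K_j(c)^*$ and $AK_k(c)=AL_k(c)$ is
of trace class by Proposition~\ref{p:den}. By Lemma~\ref{l:fou}, their product in
the opposite order is $\kappa_{m+1}A(\la+B_c^2)^{-m-1/2}$. Hence, by (T2), each of
the $m$ summands of $T(c)$ has trace
$\kappa_{m+1}\Tr\big(A(\la+B_c^2)^{-m-1/2}\big)$. Since
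$2m\kappa_{m+1}=C_{m+1/2}$, the formula follows. Continuity is part of
Proposition~\ref{p:den}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The left hand side is $I(h)$. For $\ep\in(0,1]$ put $h_\ep(t):=h(\ep t)$. Then
$h_\ep-h$ has compact support. Proposition~\ref{p:inv}, formula \eqref{e:ind} and
the substitution $y=\ep x$ give
\[
\begin{split}
I(h)=I(h_\ep)&=2\int_\rr\ep\,h'(\ep x)\,\Phi\big(h(\ep x+\ep\,\cdot)\big)\,dx\\
&=2\int_\rr h'(y)\,\Phi\big(h(y+\ep\,\cdot)\big)\,dy .
\end{split}
\]
The profiles $h(y+\ep\,\cdot)$, with $y\in\rr$ and $\ep\in(0,1]$, form a bounded
set. For fixed $y$ they converge pointwise to the constant $h(y)$ as
$\ep\searrow0$. By Proposition~\ref{p:den} and dominated convergence,
\[
I(h)=2\int_\rr h'(y)\,\Phi\big(h(y)\big)\,dy=2\int_{h_-}^{h_+}\Phi(c)\,dc
=2\int_0^1\big(h_+\Phi(rh_+)-h_-\Phi(rh_-)\big)\,dr .
\]
Finally, Lemma~\ref{l:con} gives
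\[
2h_\pm\Phi(rh_\pm)
=C_{m+1/2}\,\Tr\Big(A_\pm\big(\la+(D_2+rA_\pm)^2\big)^{-m-1/2}\Big),
\]
and the theorem is proved.
\end{proof}

\end{document}
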